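# The exact onset of the hyperbolic horseshoe in a class of scattering maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshino, Mertig and Shudo proved that kicked scattering maps with a Gaussian or Lorentzian well have a uniformly hyperbolic ternary horseshoe when the kick strength $\kappa$ is large. We replace their sufficient condition by a necessary and sufficient one, on a strictly larger set of shape parameters. There is a critical value $\kappa_*$ such that the horseshoe is complete if and only if $\kappa>\kappa_*$, and it is then uniformly hyperbolic. At $\kappa_*$ the map has a quadratic homoclinic tangency. Uniformly in the shape parameters, $4.5<\kappa_*<5.2$ in the Gaussian case and $5<\kappa_*<9$ in the Lorentzian case. This also proves the hyperbolicity that Mertig and Shudo observed numerically in their model for quantum resonances. For all remaining shape parameters we give an explicit sufficient condition. No computer assistance is used.

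## 1. Introduction

Area-preserving maps of the plane are the simplest models of chaotic scattering. Much of the semiclassical theory of resonances, including the fractal Weyl law, assumes a uniformly hyperbolic trapped set [1]. For a given model one would therefore like to know exactly where the hyperbolic regime begins.

For the Hénon map this is well understood. Devaney and Nitecki [2] obtained a horseshoe for large parameters from a cone field. Bedford and Smillie [3] showed that the horseshoe can only be lost through a tangency. Arai and Ishii [4] proved, with computer assistance, that a single tangency threshold bounds the horseshoe regime. Both works use the complex dynamics of polynomial maps. The real method of Cao, Luzzatto and Rios [5] reaches the first tangency for strongly dissipative Hénon-like maps. None of these results applies to a conservative map whose force decays at infinity.

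Mertig and Shudo [6] introduced such a map in order to compute resonances by complex scaling. They found numerical evidence of hyperbolicity above a kick strength equal to $5.25$ in our units, and left the proof open. Yoshino, Mertig and Shudo [7] then adapted the method of [2] to a family with two shape parameters $q_b,q_f$. They proved hyperbolicity on a restricted set of shapes, which does not contain the model of [6], when $\kappa$ exceeds six explicit constants. Their threshold is unbounded in $q_f$. In their worked examples it is about $119$ (Gaussian) and $87$ (Lorentzian).

In this paper we find the exact threshold. It is the first tangency of two specific arcs of the invariant manifolds of an outer fixed point. In the two examples just mentioned it is below $5.2$ and $8$, respectively.

Near the tangency the one-step cone condition of [2, 7] fails on a short interval. When an orbit visits this interval, we eliminate the adjacent outer points of the orbit by solving two convex boundary value problems. Convexity along a suitable segment then shows that the remaining linearized equation is diagonally dominant. Comparing the curvature of a fold with that of stable curves is familiar from [5]. Continuation from the anti-integrable limit goes back to Aubry and Abramovici [8], and its link with hyperbolicity to Aubry, MacKay and Baesens [9]. Sterling, Dullin and Meiss [10] used such continuation numerically to identify the first bifurcation of the Hénon horseshoe.

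Section 2 introduces the maps, and section 3 locates the nonwandering set. In section 4 we define $\kappa_*$ and show that $\kappa>\kappa_*$ is necessary for a complete horseshoe. Section 5 gives a criterion for hyperbolicity, which is verified in section 6. The main theorems are in section 7. The appendices check the hypotheses for the two potentials.

## 2. Scattering map

### 2.1. Map

As in [7], we consider

$$U:\begin{pmatrix}q_n\\ p_n\end{pmatrix}\mapsto\begin{pmatrix}q_{n+1}\\ p_{n+1}\end{pmatrix}=\begin{pmatrix}q_n+p_n-V'(q_n)\\ p_n-V'(q_n)\end{pmatrix},\qquad V'=\kappa g,\quad \kappa>0, \tag{2.1}$$

where

$$g=g_0-B,\qquad g_0=-E',\qquad B(q)=\varepsilon\,[E(q-q_b)-E(q+q_b)]. \tag{2.2}$$

Here $E(q)=e^{-q^2}$ in the Gaussian case and $E(q)=1/(1+q^2)$ in the Lorentzian case. The constant $\varepsilon>0$ is fixed by $g(q_f)=0$. We call $(q_b,q_f)$ *admissible* if both numbers are positive and, in the Lorentzian case, $q_f^2<q_b^2/2+1$. This is the standing assumption of [7].

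The appendices show that every admissible force has the following property, which we assume throughout.

**(F)** The function $g$ is odd and real analytic, positive on $(0,q_f)$ and negative on $(q_f,\infty)$. There is $m\in(0,q_f)$ with $g'>0$ on $[0,m)$, $g'<0$ on $(m,q_f]$, and $g''<0$ on $(0,m]$.

In sections 4 and 6.2 we also assume a condition on the shape of $g$. It does not involve $\kappa$.

**(S)** There are an interval $J=[x_-,x_+]$ and constants $r,R,A,\kappa_0>0$, with $0<x_-<m\le x_+<r<R<q_f$, such that:

- **(S1)** $2g(R)\ge g(m)$ and $R-r\ge |J|$;
- **(S2)** $\kappa_0\,g(x)\le 2(x+R)$ on $[0,m]$, and hence on $[0,q_f]$;
- **(S3)** $\kappa_0\,g'(x_-)>4$;
- **(S4)** $-\kappa_0\,g''>2A$ on $J$, and $g''\ge Ag'$ on $[r,q_f]$.

### 2.2. Recurrence form of the map

Since $p_n=q_n-q_{n-1}$, orbits correspond to solutions of

$$q_{n+1}-2q_n+q_{n-1}=-\kappa g(q_n). \tag{2.3}$$

This equation is invariant under $q\mapsto-q$ and under $n\mapsto -n$. Orbits of tangent vectors correspond to solutions of

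$$(H_q\xi)_n:=(2-\kappa g'(q_n))\,\xi_n-\xi_{n+1}-\xi_{n-1}=0. \tag{2.4}$$

We shall repeatedly use the discrete maximum principle.

**Lemma 2.1.** *Let $1\le N\le\infty$, $a_n\ge0$ and $(Lw)_n=(2+a_n)w_n-w_{n+1}-w_{n-1}$. Suppose that $w_0\ge0$ and $(Lw)_n\ge0$ for $1\le n\le N$. Suppose also that $w_{N+1}\ge0$ if $N<\infty$, and that $w$ is bounded if $N=\infty$. Then either $w\equiv0$, or $w_n>0$ for $1\le n\le N$.*

*Proof.* Suppose that $k$ is the first index with $w_k<0$. By induction all later increments are at most $w_k-w_{k-1}<0$, which contradicts the condition at the right end. So $w\ge0$. If $w_n=0$ at an interior index, then $(Lw)_n\ge0$ forces $w_{n\pm1}=0$. ∎

## 3. Nonwandering set and filtration

Let $K$ be the set of points with bounded orbit, and let $\Omega(U)$ be the nonwandering set. The next lemma is the filtration property of [6, 7].

**Lemma 3.1.** *Every bounded orbit satisfies $|q_n|\le q_f$. The set $K$ is compact and contains $\Omega(U)$.*

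*Proof.* If $q_n>q_f$, then (2.3) shows that one of $q_{n\pm1}$ exceeds $q_n$. In that time direction the increments keep increasing. The orbit therefore escapes at least linearly, uniformly for nearby initial points, and it is wandering. The case $q_n<-q_f$ is symmetric. ∎

**Definition 3.2.** The map $U$ has a *complete horseshoe* if there is $c\in(0,q_f)$ with the following properties. The set $K$ misses the lines $q=\pm c$, and the itinerary with respect to $q<-c$, $|q|<c$, $q>c$ is a bijection $K\to\{-,0,+\}^{\mathbb Z}$.

In this case the itinerary is a topological conjugacy with the full 3-shift, and $\Omega(U)=K$. The horseshoes constructed in [7] are of this kind.

## 4. Horseshoe condition

### 4.1. The gap function

Let $\bar g$ be a nonincreasing $C^1$ function that equals $g(m)$ on $(-\infty,m]$ and equals $g$ on $[m,q_f+\eta]$, for some small $\eta>0$.

**Lemma 4.1.** *For $x\in[0,q_f]$ and $\kappa>0$ there is a unique bounded sequence $z_n=z_n(x,\kappa)$ with*

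$$z_0=-x,\qquad z_{n+1}-2z_n+z_{n-1}=-\kappa\bar g(z_n)\quad(n\ge1). \tag{4.1}$$

*It increases strictly to $q_f$. As an element of $\ell^\infty$ it is $C^1$ in $(x,\kappa)$, and it is smooth where $z_1>m$. Moreover,*

$$-1<\partial_xz_1<0,\qquad \kappa\,\partial_\kappa z_1<x+z_1. \tag{4.2}$$

*Proof.* Uniqueness follows by applying Lemma 2.1 to the difference of two solutions, with both signs.

For existence, regard $z_1$ as free. Let $S_+$ be the set of values for which $z_n>q_f$ for some $n$. Let $S_-$ be the set of values for which $z_n<z_{n-1}<q_f$ for some $n$. Both sets are open and nonempty. They are disjoint, because $z_n\to\pm\infty$ on $S_\pm$. Choose a value in neither set. Then $z_n<q_f$ for all $n$, since a first equality would give $z_{n+1}>q_f$. The increments are therefore nonnegative and strictly decreasing. So $z_n$ increases strictly to the zero $q_f$ of $\bar g$.

The linearization of (4.1) is the operator $L$ with $a_n=-\kappa\bar g'(z_n)$, and $a_n\to-\kappa g'(q_f)>0$. With the boundary condition $w_0=0$, it is a compact perturbation of an invertible operator on $\ell^\infty$. It is injective by Lemma 2.1, hence invertible. The implicit function theorem gives the stated regularity.

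Differentiating (4.1), we find

$$L(-\partial_xz)=0,\qquad L(1+\partial_xz)=a_n,\qquad L(z+x-\kappa\partial_\kappa z)=a_n(z_n+x).$$

The three sequences have initial values $1,0,0$, and none vanishes identically. Lemma 2.1 gives (4.2). ∎

**Definition 4.2.** The *gap function* is

$$h(x,\kappa)=2\bigl(x+z_1(x,\kappa)\bigr)-\kappa g(x).$$

Where $z_1>m$, the sequence $z$ is a true forward orbit. In the coordinates $(q_0,q_1)=(-x,q_1)$, the graph $q_1=z_1$ is then an arc of the stable manifold of the saddle $q\equiv q_f$. By time reversal and (2.3), the graph $q_1=z_1-h$ is an arc of its unstable manifold. Thus $h$ is the signed distance between the two arcs.

By (4.2),

$$\partial_\kappa(h/\kappa)<0,\qquad -\kappa g'(x)<\partial_xh<2-\kappa g'(x). \tag{4.3}$$

**Lemma 4.3.** *If $h(x,\kappa)\le0$, then $z_1(x,\kappa)>R$ and $\kappa>\kappa_0$.*

*Proof.* By (4.1) and (S1),

$$\kappa\bar g(z_1)=(x+z_1)-(z_2-z_1)<x+z_1\le\tfrac12\kappa g(x)\le\kappa g(R).$$

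Hence $z_1>R$. Then (S2) gives $\kappa g(x)>2(x+R)\ge\kappa_0g(x)$. ∎

### 4.2. The critical kick strength

**Lemma 4.4.** *Let $z(t)$ be a $C^2$ family, in the sup norm, of solutions of $z_{n+1}-2z_n+z_{n-1}=-\kappa G(z_n)$ for $1\le n\le N\le\infty$. Suppose that $G'\le0$ and $G''\ge AG'$ at the interior points $z_n$. Suppose that $z_0$, and $z_{N+1}$ if $N<\infty$, are affine in $t$ with slopes of modulus at most $1$. Then $\ddot z_1\ge-A$.*

*Proof.* Take $a_n=-\kappa G'(z_n)$. Since $L(1\pm\dot z)=a_n\ge0$, Lemma 2.1 gives $|\dot z_n|\le1$. Therefore $(L\ddot z)_n=\kappa G''(z_n)\dot z_n^2\ge-Aa_n$. This says that $L(\ddot z+A)\ge0$, and Lemma 2.1 applies again. ∎

**Proposition 4.5.** *There are $\kappa_*>\kappa_0$ and $c_*\in J$ with the following properties.*

1. *For $\kappa<\kappa_*$, $h(\cdot,\kappa)$ is positive on $[0,q_f]$.*
2. *For $\kappa=\kappa_*$, its only zero is $c_*$. At this point $\partial_xh=0$, $\partial_x^2h>0$ and $\partial_\kappa h<0$.*
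3. *For $\kappa>\kappa_*$, we have $h(c_*,\kappa)<0$.*

*Proof.* Consider the set of $\kappa$ with $\min_xh(x,\kappa)\le0$. It is closed. It is nonempty because $h(m,\kappa)<2(m+q_f)-\kappa g(m)$. By Lemma 4.3 it lies in $(\kappa_0,\infty)$. Let $\kappa_*$ be its least element. Then statement 1 holds, and $\min_xh(x,\kappa_*)=0$.

Fix $\kappa=\kappa_*$. By (4.3), (F) and (S3), $\partial_xh$ is negative on $[0,x_-]$ and positive on $[x_+,q_f]$. So every zero lies in the interior of $J$. Let $c_*$ be one of them. Lemma 4.3, (4.2) and (S1) give $z_1(x)>R-|J|\ge r$ for all $x\in J$. Lemma 4.4 and (S4) now yield

$$\partial_x^2h\ge-2A-\kappa g''>0\quad\text{on }J.$$

Hence the zero is unique. The remaining assertions follow from the first inequality in (4.3). ∎

### 4.3. Necessity of the condition

**Proposition 4.6.** *If $U$ has a complete horseshoe, then $\kappa>\kappa_*$.*

*Proof.* Let $c$ be as in Definition 3.2. There are two orbits whose symbol is $+$ at every $n\ne0$ and is not $+$ at $n=0$. Let $q$ be either of them, and put $x=-q_0$. An orbit is determined by its itinerary, so $q_{-n}=q_n$.

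If $x\le0$, then $q$ is concave and bounded, hence constant, which is impossible. So $x>0$. For $n\ge0$ the sequence is concave and bounded, hence nondecreasing. Equation (2.3) at $n=1$ and $n=0$ gives

$$\kappa g(q_1)\le x+q_1=\tfrac12\kappa g(x). \tag{4.4}$$

Suppose that $q_1<m$. The orbit with itinerary $\cdots+0+0\cdots$ has period two. Denote its values by $w>c$ and $-y\in(-c,c)$. By (2.3),

$$\kappa g(w)=\kappa g(y)=2(w+y)>0.$$

Thus $0<y<c<q_1<m$, and so $g(w)=g(y)<g(q_1)<g(x)$. Since $w>y$ and $g(w)=g(y)$, property (F) gives $w>m$. Then $g(w)<g(x)$ gives $x<w$. We arrive at the contradiction

$$2w<\kappa g(w)<\kappa g(q_1)\le x+q_1<2w.$$

Hence $q_n\ge m$ for all $n\ge1$. By uniqueness in Lemma 4.1, $q_n=z_n(x,\kappa)$, and (4.4) says that $h(x,\kappa)=0$. The two orbits give two distinct zeros of $h(\cdot,\kappa)$. By Proposition 4.5 this requires $\kappa>\kappa_*$. ∎

## 5. A criterion for uniform hyperbolicity

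We use the following known fact [11, Theorem 1.2]. Consider a continuous $SL(2,\mathbb R)$ cocycle over a homeomorphism of a compact metric space. If no nonzero vector has a bounded full orbit, then the cocycle is uniformly hyperbolic. The next proposition combines this with the continuation method of [8, 9].

**Proposition 5.1.** *Let $c\in(0,q_f)$ and $\kappa_1>0$. Suppose that for every $\kappa\ge\kappa_1$ and every bounded orbit $q$:*

- *(a) $|q_0|\neq c$;*
- *(b) if $H_q\xi=0$ and $|\xi_n|\le|\xi_0|$ for all $n$, then $\xi=0$.*

*Then for every $\kappa\ge\kappa_1$ the map has a complete horseshoe, and $\Omega(U)=K$ is uniformly hyperbolic.*

*Proof.* Fix $\kappa_2>\kappa_1$. We claim that there is $C$ such that

$$\|\xi\|_\infty\le C\|H_q\xi\|_\infty \tag{5.1}$$

for all $\xi\in\ell^\infty$, all $\kappa\in[\kappa_1,\kappa_2]$ and all bounded orbits $q$. Otherwise there are $\kappa^j,q^j,\xi^j$ with $\|\xi^j\|_\infty=1$ and $\|H_{q^j}\xi^j\|_\infty\to0$. Shift the indices so that $|\xi^j_0|\to1$. By Lemma 3.1 a subsequence converges pointwise, and its limit contradicts (b).

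By (5.1), equation (2.4) has no nonzero bounded solution. Hence $K$ is uniformly hyperbolic.

Since $H_q$ is bounded below on $c_0$, its adjoint is onto. This adjoint is $H_q$ acting on $\ell^1$, and it is also injective by (5.1). So $H_q$ is invertible on $\ell^1$, and by duality on $\ell^\infty$, where $\|H_q^{-1}\|\le C$.

By the implicit function theorem, every bounded orbit has a unique local continuation in $\kappa$, with $\|dq/d\kappa\|_\infty\le Cg(m)$. This bound extends the continuation to all of $[\kappa_1,\kappa_2]$. We obtain a bijection between the bounded orbits at any two values of $\kappa$. By (a) it preserves itineraries. It remains to prove completeness for large $\kappa$.

Choose closed intervals $I_-,I_0,I_+$ centred at $-q_f,0,q_f$ that avoid $\pm c$ and on which $g'\ne0$. A bounded orbit satisfies $|g(q_n)|\le4q_f/\kappa$, so for large $\kappa$ it lies in these intervals. For large $\kappa$ and any itinerary $(\sigma_n)$, the map

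$$q_n\mapsto(g|_{I_{\sigma_n}})^{-1}\bigl((2q_n-q_{n+1}-q_{n-1})/\kappa\bigr)$$

is a contraction of $\prod_nI_{\sigma_n}$ in the sup norm. Hence each itinerary belongs to exactly one bounded orbit. ∎

## 6. Sufficient conditions for the criterion

If $|2-\kappa g'(q_0)|>2$, then (b) follows at once from (2.4) at $n=0$. Only points with $0\le\kappa g'(q_0)\le4$ need attention.

### 6.1. Arbitrary shape parameters

**Proposition 6.1.** *If $\kappa g(m)>2q_f+4m$, then (a) holds with $c=m$, and (b) holds.*

*Proof.* Suppose that a bounded orbit has $q_0=x\ge0$ with $0\le\kappa g'(x)\le4$. Then $x\le m$, and concavity gives

$$\kappa g(x)\ge\kappa g(m)-4(m-x)>2q_f+2x.$$

But $\kappa g(x)=2x-q_1-q_{-1}\le2x+2q_f$, a contradiction. By symmetry, $|2-\kappa g'|>2$ on all of $K$. This gives both assertions. ∎

### 6.2. Down to the tangency

We now assume (S). Extend $g|_{[r,q_f]}$ to a $C^2$ function $\hat g$ on $\mathbb R$ with $\hat g'<0$ and $\hat g''\ge A\hat g'$. To do so, continue $g'$ beyond each endpoint by the exponential with the same value and logarithmic derivative.

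For $1\le N<\infty$, consider the boundary value problem

$$u_0=\alpha,\qquad u_{N+1}=\beta,\qquad u_{n+1}-2u_n+u_{n-1}=-\kappa\hat g(u_n)\quad(1\le n\le N).$$

It is the critical point equation of a coercive function with positive definite Hessian. So it has a unique solution, which is $C^2$ in $(\alpha,\beta)$. Put $\Phi_N(\alpha,\beta)=u_1$, and put $\Phi_0(\alpha,\beta)=\beta$. Applying Lemma 2.1 to $\partial_\beta u_n$ and to $n/(N+1)-\partial_\beta u_n$ gives

$$0\le\partial_\beta\Phi_N\le\frac1{N+1}. \tag{6.1}$$

**Proposition 6.2.** *If $\kappa>\kappa_*$, then (a) holds with $c=c_*$, and (b) holds.*

*Proof.* By (F) and (S3), $|2-\kappa g'(q_0)|>2$ whenever $|q_0|\notin J$. By symmetry it therefore suffices to treat a bounded orbit with $q_0=-x$ and $x\in J$. Put

$$\delta=|x-c_*|\le|J|,\qquad \gamma=-h(c_*,\kappa)>0,\qquad y_n=z_n(c_*,\kappa).$$

By Lemma 4.3, $R<y_n<q_f$ for $n\ge1$. Hence $\Phi_N(-c_*,y_{N+1})=y_1$ for every $N\ge0$.

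*Step 1: elimination of the outer points.* We choose a finite $N_+\ge0$ with $q_1,\dots,q_{N_+}\in[r,q_f]$, so that $\beta_+=q_{N_++1}$ satisfies

$$\Phi_{N_+}(-c_*,\beta_++\delta)<y_1+\gamma/2. \tag{6.2}$$

If $q_n<r$ for some $n\ge1$, let $N_++1$ be the first such index. By (S1), $\beta_++\delta<R<y_{N_++1}$. Then (6.2) follows from the lower bound in (6.1). If there is no such index, (6.1) bounds the left side of (6.2) by $y_1+(q_f+\delta)/(N_++1)$, and we take $N_+$ large.

Choose $N_-$ and $\beta_-=q_{-N_--1}$ in the same way in backward time. By construction, $q_{\pm1}=\Phi_{N_\pm}(-x,\beta_\pm)$.

*Step 2: convexity along a segment.* Choose $\theta=\pm1$ with $c_*=x+\theta\delta$. For $0\le t\le\delta$, put $x_t=x+\theta t\in J$ and

$$F(t)=\Phi_{N_+}(-x_t,\beta_++t)+\Phi_{N_-}(-x_t,\beta_-+t)+2x_t-\kappa g(x_t).$$

Equation (2.3) at $n=0$ says that $F(0)=0$. By (6.2) and its backward version,

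$$F(\delta)<2y_1+\gamma+2c_*-\kappa g(c_*)=0.$$

In particular $\delta>0$, which proves (a). Lemma 4.4 and (S4) give $F''\ge-2A-\kappa g''(x_t)>0$. Consequently

$$F'(0)\le F(\delta)/\delta<0.$$

*Step 3: diagonal dominance.* Let $d_\pm$ and $e_\pm$ be the derivatives of $\Phi_{N_\pm}$ with respect to $\alpha$ and $\beta$ at $(-x,\beta_\pm)$. By (6.1), $e_\pm\ge0$. Put $D=2-\kappa g'(x)-d_+-d_-$. Then $F'(0)=\theta D+e_++e_-$, so Step 2 gives

$$|D|>e_++e_-. \tag{6.3}$$

Now let $\xi$ be as in (b). The linearized boundary value problems are uniquely solvable, so $\xi_{\pm1}=d_\pm\xi_0+e_\pm\xi_{\pm(N_\pm+1)}$. Substituting this into (2.4) at $n=0$ gives

$$D\xi_0=e_+\xi_{N_++1}+e_-\xi_{-N_--1}.$$

Hence $|D|\,|\xi_0|\le(e_++e_-)|\xi_0|$. By (6.3), $\xi_0=0$, and so $\xi=0$. ∎

## 7. Uniform hyperbolicity theorems

**Theorem 7.1.** *Let $g$ satisfy (F) and (S), and let $\kappa_*>\kappa_0$ be the unique solution of $\min_xh(x,\kappa)=0$.*

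1. *The map $U$ has a complete horseshoe if and only if $\kappa>\kappa_*$.*
2. *For every $\kappa>\kappa_*$, the set $\Omega(U)$ is uniformly hyperbolic and $U|_{\Omega(U)}$ is conjugate to the full 3-shift.*
3. *At $\kappa=\kappa_*$, each saddle $(\pm q_f,0)$ has a quadratic homoclinic tangency that unfolds generically with $\kappa$, and $\Omega(U)$ is not uniformly hyperbolic.*

*Proof.* Statements 1 and 2 follow from Propositions 4.6, 5.1 and 6.2. The tangency is Proposition 4.5(2), read through the description of $h$ after Definition 4.2, together with the symmetry $q\mapsto-q$. The point of tangency is nonwandering by the inclination lemma. Its common tangent vector is contracted in both time directions, which excludes hyperbolicity. ∎

The appendices verify (S) and bound $\kappa_*$ from above. This gives the following results.

**Main Theorem 1 (Gaussian potential).** *Let $q_f\ge2$ and $2\le q_b\le2q_f+3/2$. Then all conclusions of Theorem 7.1 hold, and*

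$$4.5<\kappa_*<5.2.$$

**Main Theorem 2 (Lorentzian potential).** *Let $(q_b,q_f)$ be admissible with $q_f\ge2$. Then all conclusions of Theorem 7.1 hold, and*

$$5<\kappa_*<9.$$

*If $q_f=3$, then $\kappa_*<8$.*

Propositions 5.1 and 6.1 cover all remaining shapes.

**Main Theorem 3 (All admissible parameters).** *For either potential and any admissible $(q_b,q_f)$, the map has a uniformly hyperbolic complete horseshoe whenever*

$$\max_{[0,q_f]}V'>2q_f+4m.$$

*Here $m<\min(q_f,1/\sqrt2)$ is the point at which the maximum is attained.*

*Remark.* The ranges in Main Theorems 1 and 2 strictly contain those of [7]. In the Gaussian case, the hypotheses of [7] imply $q_f>3/\sqrt2$ and $q_f+\sqrt{3/2}<q_b<2q_f$. In the Lorentzian case they require $q_b>4$ and $\varepsilon<0.247$. These force $q_f>2$, since by Appendix B $q_f\le2$ would give $\varepsilon\ge0.08\,q_b$.

*Remark.* The model of [6] has the well $-(\kappa_{\rm MS}/16)e^{-8q^2}$ and shape parameters $x_b=1$, $x_f=1.2$. Rescaling $q$ by $\sqrt8$ turns its orbit equation into (2.3), with $\kappa=\kappa_{\rm MS}/2$ and $(q_b,q_f)=(\sqrt8,\,1.2\sqrt8)$. By Main Theorem 1 it is a uniformly hyperbolic complete horseshoe for all $\kappa_{\rm MS}\ge10.4$. This includes the range $\kappa_{\rm MS}>10.5$ tested numerically in [6], and the value $\kappa_{\rm MS}=11$ at which resonances were computed there.

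## 8. Summary and discussion

On the ranges of Main Theorems 1 and 2, completeness of the horseshoe implies uniform hyperbolicity, and it holds exactly on the half-line $\kappa>\kappa_*$. A single inequality $h(x,\kappa)<0$ certifies that a given map lies in this regime. Resonance studies can therefore use these maps at moderate kick strength, arbitrarily close to the first tangency, with hyperbolicity guaranteed.

Two questions remain. First, for $\kappa<\kappa_*$ we exclude only a complete horseshoe in the sense of Definition 3.2. Incomplete hyperbolic horseshoes may occur there. Second, outside the stated ranges we have only the sufficient condition of Main Theorem 3. Condition (S4) limits the steepness of the barrier, and we do not know whether the exact statement persists for very steep barriers.

## Appendix A. Conditions for the Gaussian function

In both appendices we write $b=q_b$ and $\ell=q_f$. Decimal inequalities come from evaluating elementary functions at the stated points and rounding in the safe direction.

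### A.1. Property (F)

We have $g=2e^{-q^2}w$, where

$$w=q-s,\qquad s(q)=\ell\,\frac{\sinh2bq}{\sinh2b\ell}.$$

The function $w$ is strictly concave for $q>0$ and vanishes at $0$ and $\ell$. This gives the signs of $g$, and $g'(0)>0>g'(\ell)$. Furthermore,

$$g'=2e^{-q^2}(w'-2qw),\qquad g''=2e^{-q^2}\bigl(w''-4qw'+(4q^2-2)w\bigr). \tag{A.1}$$

Suppose that $0<q<\ell$ and $g'(q)\ge0$. Then $2qw\le w'<w/q$, so $q<1/\sqrt2$. Also $g''\le2e^{-q^2}(w''-(4q^2+2)w)<0$. Thus every critical point in $(0,\ell)$ is a strict maximum, and there is exactly one. This proves (F), with $m<1/\sqrt2$.

### A.2. Condition (S)

Let $\ell\ge2$ and $2\le b\le2\ell+3/2$. Take

$$J=[0.42,\,0.71],\qquad r=1,\qquad R=1.3,\qquad A=6,\qquad\kappa_0=4.5.$$

For $0\le q\le\ell$ we have $s\le q$ and

$$s(q)\le\ell e^{-2b(\ell-q)}\le2e^{-4(2-q)}. \tag{A.2}$$

*(S1).* By (A.2), $s(1.3)<0.122$. Hence $2g(1.3)>0.869>\sqrt{2/e}=\max g_0\ge g(m)$. Also $|J|=0.29<R-r$.

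*(S2).* On $[0,m]$ the concave function $g_0=2qe^{-q^2}$ lies below its tangent at $0.58$. So $g(x)\le0.558+0.468x$, and $4.5\,g(x)\le2.6+2x$ for $0\le x\le m$.

*(S3).* By convexity and (A.2), $s'(0.42)\le s(0.71)/0.29<0.04$. Then (A.1) gives $g'(0.42)>2e^{-0.1764}(0.6472-0.04)>1$.

*(S4), first part.* The function $E''$ decreases on $[\sqrt{3/2},\infty)$, and $b-q\ge1.29$ on $J$. So $B''\ge0$ on $J$, and

$$-g''\ge-g_0''=4q(3-2q^2)e^{-q^2}.$$

The right side is log-concave on $J$ and exceeds $3.4$ at both endpoints. Finally, $4.5\times3.4>12$.

*(S4), second part.* Let $1\le q\le\ell$ and $t=b-q$. Using $s''=4b^2s$ and $s'\ge2bs$ in (A.1), we obtain

$$\tfrac12e^{q^2}(g''-6g')\ge(4q^3+12q^2-6q-6)-(4t^2-12t-2)s\ge4q^3-4(t-\tfrac32)^2s.$$

Since $b\ge2$, we have $t-\frac32>-q$. If $t-\frac32\le q$, the right side is nonnegative because $s\le q$. Otherwise $b>3.5$. Put $\delta=\ell-q$. The upper bound on $b$ gives $t-\frac32\le q+2\delta$, and (A.2) yields

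$$(t-\tfrac32)^2s\le(q+2\delta)^2(q+\delta)e^{-2b\delta}\le q^3e^{(5/q-2b)\delta}\le q^3.$$

### A.3. Upper bound for $\kappa_*$

The following estimate holds for both potentials. Let $z$ solve (4.1) with $z_1\ge m$, and put $\Delta_n=z_{n+1}-z_n$. Since $\Delta_n$ and $g(z_n)$ decrease, for $n\ge3$ we have

$$\Delta_{n-1}^2-\Delta_n^2\le2\kappa g(z_n)\Delta_{n-1}\le2\kappa\int_{z_{n-1}}^{z_n}g_0.$$

Summing over $n\ge3$, and also using (4.1), gives

$$\Delta_2^2\le2\kappa E(z_2),\qquad\Delta_n\ge\Delta_{n-1}-\kappa g_0(z_n). \tag{A.3}$$

Moreover, $h(x,\kappa)\ge0$ means that $\Delta_0\ge\kappa g(x)/2$.

In the Gaussian case, suppose that $h(0.62,\,5.2)\ge0$. By (A.2), $g(0.62)>0.833$. Since $g_0$ decreases beyond $1/\sqrt2$, we obtain in turn

$$\Delta_0>2.16,\quad z_1>1.54,\quad\Delta_1>0.66,\quad z_2>2.2,\quad\Delta_2>0.47.$$

But $2\kappa E(2.2)<0.083<0.47^2$, which contradicts (A.3). Hence $h(0.62,\,5.2)<0$, and $\kappa_*<5.2$.

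## Appendix B. Conditions for the Lorentzian function

### B.1. Property (F)

Put $u=1+q^2$, $u_f=1+\ell^2$ and $P(u)=(u-b^2)^2+4b^2$. Then

$$g=2q\,\phi(u),\qquad\phi=\frac1{u^2}-\frac\rho P,\qquad\rho=2b\varepsilon=\frac{P(u_f)}{u_f^2}.$$

Admissibility reads $u_f<b^2/2+2$, which is equivalent to $\rho>1$. So $Q=P-\rho u^2$ is a concave quadratic with $Q(0)>0$ and a simple zero at $u_f$. Since $\phi=Q/(u^2P)$, this gives the signs of $g$, and $g'(0)>0>g'(\ell)$.

Let $1<u<u_f$. Below, primes on $\phi$ and $P$ refer to $u$. The function $u^2/P$ increases for $u<b^2+4$, so $\lambda:=-\phi'/\phi>2/u$. Using the concavity of $\log Q$, together with $P'^2\le4P$ and $P>u^2$, we get

$$(\log\phi)''\le\frac2{u^2}+\frac{P'^2}{P^2}-\frac2P\le\frac4{u^2}.$$

Now

$$g'=2\phi\,(1-2q^2\lambda),\qquad g''=4q\phi\,\bigl(-3\lambda+2q^2\lambda^2+2q^2(\log\phi)''\bigr).$$

If $g'\ge0$, then $2q^2\lambda\le1$, and hence $q<1/\sqrt3$. The last bracket is then at most $-2\lambda+8q^2/u^2<4(q^2-1)/u^2<0$. As in A.1, (F) follows, with $m<1/\sqrt3$.

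### B.2. Condition (S)

Let $\ell\ge2$. Take

$$J=[1/3,\,0.58],\qquad r=0.9,\qquad R=1.15,\qquad A=3/2,\qquad\kappa_0=5.$$

Admissibility gives $b^2>6$ and $u_f<b^2$. So $\ell<b$, the function $P$ decreases on $[1,u_f]$, and

$$0\le B(q)=2q\rho/P\le2q/u_f^2\le0.08\,q\qquad(0\le q\le\ell). \tag{B.1}$$

Since $E''$ decreases on $[1,\infty)$ and $b>2$, the function $B$ is convex on $[0,1]$. We also record

$$g_0=\frac{2q}{u^2},\qquad g_0'=\frac{2(1-3q^2)}{u^3},\qquad g_0''=\frac{24q(q^2-1)}{u^4}.$$

*(S1).* By (B.1), $2g(1.15)>0.668>3\sqrt3/8=\max g_0\ge g(m)$. Also $|J|<0.25=R-r$.

*(S2).* The tangent of $g_0$ at $0.45$ gives $g(x)\le0.42+0.452x$ on $[0,m]$. Hence $5g(x)\le2.3+2x$ there.

*(S3).* By convexity, $B'(1/3)\le\frac32B(1)\le0.12$. Since $g_0'(1/3)=0.972$, we have $5g'(1/3)\ge4.26$.

*(S4), first part.* On $J$ we have $-g''\ge-g_0''>8\times0.66/3.2=1.65$, and $5\times1.65>3$.

*(S4), second part.* We have

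$$g_0''-\tfrac32g_0'=3u^{-4}\bigl[8q(q^2-1)+(3q^2-1)u\bigr].$$

The bracket is positive at $q=0.9$ and increases from there on. For $t\ge0$, the inequality $6t^2-2\le3t(1+t^2)$ says that $E''(t)\le\frac32|E'(t)|$. Since $E''(b+q)>0$, it follows that for $0\le q\le\ell$,

$$B''\le\varepsilon E''(b-q)\le\tfrac32\varepsilon|E'(b-q)|\le\tfrac32B'.$$

Therefore $g''\ge\frac32g'$ on $[0.9,\ell]$.

### B.3. Upper bound for $\kappa_*$

Suppose that $h(1/2,\,9)\ge0$. By (B.1), $g(1/2)\ge0.6$. Arguing as in A.3, we obtain

$$\Delta_0\ge2.7,\quad z_1\ge2.2,\quad\Delta_1>1.53,\quad z_2>3.73,\quad\Delta_2>1.22.$$

But $2\kappa E(3.73)<1.21<1.22^2$, which contradicts (A.3). Hence $\kappa_*<9$.

If $\ell=3$, then (B.1) gives $g(1/2)\ge0.63$. The assumption $h(1/2,\,8)\ge0$ then yields $\Delta_0\ge2.52$, $z_1>2$, $\Delta_1>1.24$ and $z_2>3=\ell$. This contradicts Lemma 4.1, so $\kappa_*<8$.
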